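\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{\indent\sc Definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Mb}{\overline{M}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\pv}{p.v.}

\title[Periods and the Gauss map]{Periods and the Gauss map of algebraic minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Gauss map of a non-flat algebraic minimal surface of any genus omits at most two values if the flux vanishes, or if the Weierstrass data is defined over a number field. This follows from a sharp bound which also counts totally ramified values. In genus one, with no hypothesis on the flux or the coefficients, we show that three values can be omitted only if they lie on a great circle and the surface has catenoidal ends, all with the same limit normal. We also construct an algebraic minimal surface with totally ramified value number $8/3$. The largest value known before was $5/2$.
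\end{abstract}

\maketitle

\section{Introduction}

Let $g$ be the Gauss map of a non-flat complete minimal surface in $\R^3$. Denote by $D_g$ the number of its exceptional values and by $\nu_g$ its totally ramified value number (see \S 3). Fujimoto \cite{F1}, \cite{F2} established the sharp estimate $D_g\le\nu_g\le4$. For algebraic minimal surfaces, that is, those of finite total curvature, Osserman \cite{O1} obtained $D_g\le3$, and he asked in \cite[\S 9]{O2} whether $D_g=3$ occurs. Kawakami, Kobayashi and Miyaoka \cite[Theorem 3.3]{KKM} sharpened his estimate to
\begin{equation}\label{KKM}
D_g\le\nu_g\le 2+\frac{2G-2+k}{d}<4,
\end{equation}
where $G$ is the genus, $k$ the number of ends and $d$ the degree of $g$.

The case $D_g=3$ has been excluded for $G=0$ \cite{O1}, for $d\le4$ \cite{WX}, \cite{Fa}, and for $G=1$ when some end is not embedded or $g$ has a branch point on the surface (\cite{G}, \cite{Fa}, \cite[Corollary 3.4]{KKM}). Kawakami and Watanabe \cite{KW} showed that $\nu_g<3$ when $G=0$. A general solution was announced in the preprint \cite{JM}, but the later papers \cite{KW} and \cite{Ma} treat the problem as open, and we make no use of \cite{JM}.

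The proof of \eqref{KKM} uses the period condition only around the ends. Our aim is to use the periods along the handles as well. When $g$ has enough totally ramified values, we build from the Weierstrass data a holomorphic differential on the compactified surface. Pairing it with the Weierstrass differentials gives a sum of residues which cannot vanish. It follows that $D_g\le2$ in every genus if the flux is zero. By a transcendence theorem of W\"ustholz, the same is true if the data has algebraic coefficients. For both classes we obtain a sharp bound, independent of $G$, $k$ and $d$, which also counts the other totally ramified values (Theorem \ref{main}).

In genus one we go further without either hypothesis. We show that $g$ cannot omit three linearly independent directions, and that it cannot omit three values at all if every end is planar (Theorem \ref{torus}).

As for lower bounds, Kawakami \cite{Ka} observed that certain surfaces of Miyaoka and Sato \cite{MS} have $\nu_g=5/2$. Further examples with this value were given in \cite{KW} and by Matsumoto \cite{Ma}, but none with a larger value seems to be known. We construct one with $\nu_g=8/3$ (Theorem \ref{example}).

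We do not settle Osserman's problem in general, nor the conjecture of \cite{KKM} that $\nu_g$ has an upper bound $\kappa<3$. In \S 6 we say what remains.

\section{Preliminaries}

We refer to \cite{O2} for the standard facts below. All surfaces are connected, oriented, unbranched and non-flat. A conformal minimal immersion $x\colon M\to\R^3$ has the form
\[
x=\Re\int\Phi,\qquad
\Phi=(\phi_1,\phi_2,\phi_3)=\Bigl(\frac{1-g^2}{2},\ \frac{i(1+g^2)}{2},\ g\Bigr)\omega .
\]
The pair $(\omega,g)$ is its Weierstrass data, and it is subject to two conditions:
\begin{quote}
(R) $\Phi$ is holomorphic and nowhere zero on $M$;\\
(P) $\Re\int_\gamma\Phi=0$ for all $\gamma\in H_1(M,\Z)$.
\end{quote}
The homomorphism $\gamma\mapsto\Im\int_\gamma\Phi$ is the {\em flux}. It vanishes exactly when the conjugate surface is single-valued on $M$, so that $x$ is the real part of a holomorphic null curve in $\C^3$.

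\begin{theorem}[Huber, Osserman; see {\cite[\S 9]{O2}}]
If $x$ is complete and has finite total curvature, then $M=\Mb\setminus\{p_1,\dots,p_k\}$ for a compact Riemann surface $\Mb$. The data $(\omega,g)$ is meromorphic on $\Mb$, and $\Phi$ has a pole of order $\mu_j\ge2$ at each $p_j$.
\end{theorem}

We write $m_j$ for the multiplicity of $g\colon\Mb\to\PP^1$ at $p_j$.

It is convenient to allow any coordinate on the target sphere, as in the classical Goursat transformation. Let $z=(c_1g+c_2)/(c_3g+c_4)$ with $c_1c_4-c_2c_3=1$, and put
\[
\xi_0=(c_3g+c_4)^2\omega,\qquad \xi=(\xi_0,\xi_1,\xi_2)=(1,z,z^2)\,\xi_0 .
\]
The discriminant of a binary quadratic form is invariant under $SL(2,\C)$. Hence there is $L\in GL(3,\C)$ with
\begin{equation}\label{L}
\Phi=L\xi,\qquad Lu\cdot Lv=\langle u,v\rangle:=u_1v_1-\tfrac12(u_0v_2+u_2v_0),
\end{equation}
where the dot is the complex bilinear extension of the Euclidean product. If $z$ is finite at all the ends, then by (R)
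\begin{equation}\label{divisor}
(\xi_0)=2(z)_\infty-\sum_j\mu_jp_j,\qquad\text{and so}\qquad \sum_j\mu_j=2d-2G+2 .
\end{equation}

Consider an end with $\mu_j=2$, and rotate the surface so that $g(p_j)=0$. Then $g^2\omega$ is holomorphic at $p_j$, so $\Res\phi_2=i\Res\phi_1$. Both residues are real by (P), and therefore both vanish. Looking at $\phi_3=g\omega$, we find two cases.
\begin{enumerate}
\item[(i)] If $m_j=1$, then $\Res_{p_j}\Phi$ is a non-zero real vector parallel to the limit normal. The end is called {\em catenoidal}.
\item[(ii)] If $m_j\ge2$, then $\Res_{p_j}\Phi=0$. The end is called {\em planar}.
\end{enumerate}

\section{Totally ramified values and the main results}

\begin{definition}
A value $b\in g(M)$ is {\em totally ramified} if the least multiplicity $\nu(b)$ of $g$ on $g^{-1}(b)\cap M$ is at least $2$. Let $l_g$ be the number of these values; the exceptional values are not included in this count. The {\em totally ramified value number} is
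\[
\nu_g=D_g+\sum_b\Bigl(1-\frac1{\nu(b)}\Bigr).
\]
\end{definition}

Let $\Qb\subset\C$ be the field of algebraic numbers. We say that the Weierstrass data is {\em defined over $\Qb$} if $\Mb$ has a model over $\Qb$ on which $g$ and $\omega$ are defined over $\Qb$. Our main theorem is the following.

\begin{theorem}\label{main}
Let $x\colon M\to\R^3$ be an algebraic minimal surface of arbitrary genus with $D_g\ge1$. Assume that
\begin{enumerate}
\item[\rm(a)] the flux vanishes, or
\item[\rm(b)] the Weierstrass data is defined over $\Qb$.
\end{enumerate}
Then
\begin{equation}\label{five}
2D_g+l_g\le5 .
\end{equation}
In particular $D_g\le2$, and if $D_g=2$ then $\nu_g<3$. The bound $D_g\le2$ is attained in both classes, and equality in \eqref{five} is attained in class {\rm(b)} in every genus.
\end{theorem}

For comparison, the uniform bound which follows from \eqref{KKM} is $2D_g+l_g\le7$. The next theorem assumes neither (a) nor (b).

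\begin{theorem}\label{torus}
Suppose that the Gauss map of an algebraic minimal surface of genus one omits three values. Then:
\begin{enumerate}
\item[\rm(i)] the three values lie on a great circle;
\item[\rm(ii)] the surface has at least two catenoidal ends, and $g$ takes the same value at all its catenoidal ends.
\end{enumerate}
\end{theorem}

Finally, $5/2$ is not an upper bound for $\nu_g$, even in genus zero.

\begin{theorem}\label{example}
On $M=\PP^1\setminus\{0,\pm1,\pm3,\infty\}$, with coordinate $t$, the data
\begin{equation}\label{data}
g=\frac{t^6-9t^4+10t^2-10}{\sqrt{1115}\,(t^2-1)},\qquad
\omega=\frac{dt}{t^2(t^2-9)^2}
\end{equation}
defines an algebraic minimal surface of total curvature $-24\pi$ with $D_g=2$, $l_g=1$ and $\nu_g=8/3$.
\end{theorem}

\section{Proof of Theorems \ref{main} and \ref{example}}

We say that a meromorphic differential $\phi$ on $\Mb$ is {\em of logarithmic type} if $\phi-dF$ has at most simple poles for some meromorphic function $F$ on $\Mb$. Such differentials form a complex vector space.

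\begin{proposition}\label{residue}
If $\phi_1,\phi_2,\phi_3$ are of logarithmic type and $D_g\ge1$, then $2D_g+l_g\le5$.
\end{proposition}

\begin{proof}
Suppose that $2D_g+l_g\ge6$, and put $r=\min(D_g,3)\ge1$. Choose $r$ exceptional values and $6-2r$ totally ramified values in $g(M)$. Take the coordinate $z$ of \S 2 so that it is finite at these values and at all the ends. Denote the chosen values, in this coordinate, by $a_1,\dots,a_r$ and $b_1,\dots,b_{6-2r}$. Define
\[
q(z)=\prod_{i=1}^r(z-a_i)^2\prod_{i=1}^{6-2r}(z-b_i),\qquad
\eta=\frac{(dz)^2}{q(z)\,\xi_0}.
\]
Thus $q$ has degree $6$ and $\eta$ is a meromorphic $1$-form on $\Mb$.

We compute the order of $\eta$ from \eqref{divisor}. At a pole of $z$ of order $m$ it is
\[
-2(m+1)+6m-2m=2m-2\ge0 .
\]
At any other point, let $m$ be the multiplicity of $z$, and let $e\in\{0,1,2\}$ be the order of $q$ at the value of $z$. If the point lies in $M$, the order of $\eta$ is $2(m-1)-em$. This is non-negative, because $e=2$ does not occur in $M$ and $e=1$ forces $m\ge2$. At an end,
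\begin{equation}\label{order}
\operatorname{ord}_{p_j}\eta=\mu_j-2+(2-e)m_j\ge0 .
\end{equation}
So $\eta$ is holomorphic on $\Mb$.

For $n=0,1,2$, choose a meromorphic function $F_n$ such that $\xi_n-dF_n$ has at most simple poles. Then $F_n$ is holomorphic on $M$ and has a pole of order at most $\mu_j-1$ at $p_j$. By \eqref{order}, $F_n\eta$ can have poles only at the ends lying over $a_1,\dots,a_r$. At such an end take a local coordinate $t$ with $z=a_i+t^{m_j}$, and write $\xi_0=(ct^{-\mu_j}+\cdots)\,dt$ with $c\ne0$. Then
\[
F_n=-\frac{a_i^n\,c}{\mu_j-1}\,t^{1-\mu_j}+\cdots,\qquad
\eta=\Bigl(\frac{2m_j^2}{q''(a_i)\,c}\,t^{\mu_j-2}+\cdots\Bigr)dt ,
\]
where the dots stand for terms of higher order. The constant $c$ cancels in the residue of $F_n\eta$, and the residue theorem gives
\[
\sum_{i=1}^r\frac{W_i}{q''(a_i)}\,a_i^n=0\quad(n=0,1,2),\qquad
W_i=\sum_{z(p_j)=a_i}\frac{m_j^2}{\mu_j-1}.
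\]
Since $r\le3$, the vectors $(1,a_i,a_i^2)$ are linearly independent. Hence every $W_i$ is zero. But $z\colon\Mb\to\PP^1$ is onto, so $W_1$ is a non-empty sum of positive numbers. This is a contradiction.
\end{proof}

If the flux vanishes, then by (P) each $\phi_i$ is the differential of a meromorphic function on $\Mb$. This proves \eqref{five} in case (a).

For case (b) we need the analytic subgroup theorem. We use it in the following form, which is stated for instance in \cite[Theorem 1.1.1]{CM}; see also \cite{HW}.

\begin{theorem}[W\"ustholz \cite{W}]\label{AST}
Let $\mathcal G$ be a connected commutative algebraic group over $\Qb$, and let $u\in\Lie\mathcal G(\C)$ satisfy $\exp u\in\mathcal G(\Qb)$. Then the smallest linear subspace which contains $u$ and is defined over $\Qb$ is the Lie algebra of a connected algebraic subgroup of $\mathcal G$.
\end{theorem}

We claim no novelty for the next lemma. For differentials with simple poles and integer residues, statements of this kind go back to Waldschmidt and Scholl (see \cite{Sc}). Theorem \ref{AST} has also been applied to period conditions on spectral curves by Braden \cite{B}.

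\begin{lemma}\label{arith}
Let $\Mb$, the points $p_j$ and a meromorphic differential $\phi$ be defined over $\Qb$. If $\phi$ is holomorphic on $M$ and all its periods on $M$ are purely imaginary, then $\phi$ is of logarithmic type.
\end{lemma}

\begin{proof}
Let $J$ be the generalized Jacobian of $\Mb$ for a modulus which has support $\{p_1,\dots,p_k\}$ and bounds the poles of $\phi$. We use the following facts from \cite[Chapter V]{Se}.
\begin{itemize}
\item There is a surjection $\rho$ from $J$ to the Jacobian $A$ of $\Mb$, whose kernel is a connected linear group.
\item There is a morphism $\iota\colon M\to J$ which identifies $H_1(M,\Z)$ with $\Lambda=\ker\exp_J$.
\item We have $\phi=\iota^*\theta$ for an invariant form $\theta$, which we view as a linear form on $\Lie J$.
\end{itemize}
Here $J$, $\rho$, $\iota$ and $\theta$ are defined over $\Qb$. We also write $\rho$ for the induced map of Lie algebras, so that $\rho(\Lambda)$ is the period lattice of $A$.

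Let $J'$ and $A'$ be the complex conjugate groups, and let $v\mapsto\bar v$ be the antilinear isomorphism $\Lie J\to\Lie J'$. The complex linear form
\[
\ell(u,\bar v)=\theta(u)+\overline{\theta(v)}
\]
on $\Lie(J\times J')$ is defined over $\Qb$. By hypothesis it vanishes at $(\lambda,\bar\lambda)$ for all $\lambda\in\Lambda$. Apply Theorem \ref{AST} to these vectors, with $\lambda$ running through a basis of $\Lambda$, and take the sum of the resulting subgroups. We obtain a connected algebraic subgroup $H\subset J\times J'$ with
\[
\{(\lambda,\bar\lambda):\lambda\in\Lambda\}\subset\Lie H\subset\ker\ell .
\]

The vectors $(\rho\lambda,\overline{\rho\lambda})$ span a real form of $\Lie(A\times A')$ over $\R$. Hence $H\to A\times A'$ is onto. Its kernel has finitely many components, so the image of $\pi_1(H)$ in $\pi_1(A\times A')$ has finite index $N$. Given $\gamma\in\rho(\Lambda)$, there are therefore $\lambda_1,\lambda_2\in\Lambda$ with
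\[
(\lambda_1,\bar\lambda_2)\in\Lie H,\qquad \rho\lambda_1=N\gamma,\qquad\rho\lambda_2=0 .
\]
Subtracting $(\lambda_2,\bar\lambda_2)$, we get $(\lambda_1-\lambda_2,0)\in\Lie H$, and $\rho(\lambda_1-\lambda_2)=N\gamma$.

Let $H_0\subset J$ be the identity component of $H\cap(J\times\{0\})$. We have just shown that $\rho(H_0)=A$. Thus $J/H_0$ is a quotient of $\ker\rho$, and so it is a product of additive and multiplicative groups. The form $\theta$ vanishes on $\Lie H_0$ and descends to $J/H_0$. Pulling it back to $M$, we obtain
\[
\phi=dF+\sum_i c_i\,\frac{df_i}{f_i}
\]
with constants $c_i$ and meromorphic functions $F,f_i$ on $\Mb$.
\end{proof}

In case (b) the ends are algebraic points, since they are the poles of $\Phi$. So Lemma \ref{arith} applies to each $\phi_i$, and Proposition \ref{residue} gives \eqref{five}.

\begin{proof}[Proof of Theorem \ref{example}]
Put $u=t^4(t^2-9)/(t^2-1)$, so that $g=(u+10)/\sqrt{1115}$. On $M$ the function $g$ is holomorphic, and $\omega$ has neither zeros nor poles. Thus (R) holds. The components of $\Phi$ span the same space as the three differentials in the following table.
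\[
\renewcommand{\arraystretch}{2.2}
\begin{array}{|c|c|c|c|}\hline
 & \omega=\dfrac{dt}{t^2(t^2-9)^2} & u\omega=\dfrac{t^2\,dt}{(t^2-1)(t^2-9)} & u^2\omega=\dfrac{t^6\,dt}{(t^2-1)^2}\\ \hline
\Res_{t=1} & 0 & -1/16 & 5/4\\ \hline
\Res_{t=3} & -1/324 & 3/16 & 0\\ \hline
\end{array}
\]
Each of them is an even function times $dt$. Hence the residues at $0$ and $\infty$ vanish, and those at $-1$ and $-3$ are the negatives of the ones listed.

The differentials $\phi_1$ and $\phi_3$ are real combinations of these three, so their residues are real. For the remaining component,
\[
\phi_2=\frac{i}{2230}\,(u^2+20u+1215)\,\omega ,
\]
all residues vanish, because
\[
\frac54-\frac{20}{16}=0,\qquad \frac{60}{16}-\frac{1215}{324}=0 .
\]
This proves (P). The form $\omega$ has double poles at $0,\pm3$, and $u^2\omega$ has poles of order at least $2$ at $\pm1,\infty$. So the surface is complete. Since $g$ has degree $6$, the total curvature is $-24\pi$.

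The function $u$ omits $0$ and $\infty$ on $M$. Moreover
\[
u+27=\frac{(t^2-3)^3}{t^2-1},
\]
so $u=-27$ is a totally ramified value with $\nu=3$. Thus $\nu_g\ge2+2/3$. By \eqref{KKM} with $(G,k,d)=(0,6,6)$ equality holds, and hence $D_g=2$ and $l_g=1$.
\end{proof}

It remains to check the sharpness claims of Theorem \ref{main}.
\begin{enumerate}
\item[(1)] Richmond's surface, given by $g=t^2$ and $\omega=dt/t^2$ on $\C\setminus\{0\}$, satisfies both (a) and (b) and has $D_g=2$.
\item[(2)] The surface \eqref{data} satisfies (b) and has $2D_g+l_g=5$. As in \cite[Remark 3.6]{KKM}, we may pull it back by an unbranched covering of $M$ without changing $D_g$, $l_g$ or $\nu_g$. The covering $v^{2G+1}=t(t-1)$ has genus $G$ and is defined over $\Qb$.
\end{enumerate}
This completes the proof of Theorem \ref{main}. \qed

\section{Surfaces of genus one}

In this section we prove Theorem \ref{torus}. Assume $G=1$ and $D_g=3$.

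We first recall the known reduction \cite[Corollary 3.4]{KKM}. By \eqref{divisor} we have $k\le d$. The total branching order of $g$ is $2d$, so the three exceptional fibres contain at least $d$ points, all of which are ends. Hence $k=d$, every $\mu_j$ equals $2$, every end lies over an exceptional value, and $g$ is unbranched on $M$.

Choose the coordinate $z$ so that the exceptional values are the cube roots of unity. From now on $a$ denotes one of these roots. Write $\Mb=\C/\Gamma$ with flat coordinate $w$, and let a prime denote $d/dw$. The form $z'^2dw/(z^3-1)^2$ has the divisor \eqref{divisor}. After multiplying $w$ by a constant, we therefore have
\begin{equation}\label{fn}
\xi_n=f_n\,dw,\qquad f_n=\frac{z^n\,z'^2}{(z^3-1)^2}\qquad(n=0,1,2).
\end{equation}
A homothety of the surface preserves \eqref{fn} if $w$ is rescaled accordingly.

Every end is catenoidal or planar. So Theorem \ref{torus} follows from Propositions \ref{cat} and \ref{planar} below.

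\begin{proposition}\label{cat}
If there is a catenoidal end, then {\rm(i)} and {\rm(ii)} of Theorem \ref{torus} hold.
\end{proposition}

\begin{proof}
The covering $z\colon\Mb\to\PP^1$ is branched only over three algebraic points, so it is defined over $\Qb$ (see \cite{Ko}). By \eqref{fn}, $\xi$ is a constant multiple of a triple defined over $\Qb$. Let $p$ be a catenoidal end, and put $v=\Res_p\xi$ and $e=Lv\in\R^3\setminus\{0\}$. Rescale the surface so that $\langle v,v\rangle=|e|^2=1$. This forces the constant to be algebraic, so $\xi$ itself is defined over $\Qb$.

Suppose that the residue $e'=Lv'$ of $\Phi$ at another end is not parallel to $e$. The vectors $v,v'$ are algebraic, and by \eqref{L} so are $e\cdot e'$ and $e'\cdot e'$. Orthonormalizing, we get a real unit vector $e_2=Lv_2$ perpendicular to $e$, with $v_2$ algebraic. The equations
\[
\langle v_3,v\rangle=\langle v_3,v_2\rangle=0,\qquad\langle v_3,v_3\rangle=1
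\]
have exactly two solutions. They are algebraic and satisfy $Lv_3=\pm e\times e_2$. Thus the components of $\Phi$ in a real orthonormal frame are $\langle v,\xi\rangle$, $\langle v_2,\xi\rangle$, $\langle v_3,\xi\rangle$, all defined over $\Qb$. This contradicts Theorem \ref{main}. Hence all catenoidal ends have parallel limit normals.

Rotate the surface so that $g(p)=\infty$. Then $\phi_3=\pm\langle v,\xi\rangle$ is of logarithmic type by Lemma \ref{arith}. Let $b_1,b_2\in\C$ be the other two exceptional values of $g$. Comparing divisors gives
\[
\phi_3=g\omega=C\,\frac{g\,g'^2\,dw}{(g-b_1)^2(g-b_2)^2},\qquad C\ne0 .
\]
This form has at most simple poles at the ends over $\infty$. At an end $p_j$ over $b_i$ it has a double pole with leading coefficient $Cb_im_j^2/(b_1-b_2)^2$. If $\phi_3-dF$ has at most simple poles, then these coefficients are the negatives of the residues of the elliptic function $F$. So their sum is zero:
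\[
b_1\sum_{g(p_j)=b_1}m_j^2+b_2\sum_{g(p_j)=b_2}m_j^2=0 .
\]
Since $b_1\ne b_2$, both are non-zero and $b_1/b_2$ is a negative real number. Hence $b_1,b_2,\infty$ lie on a great circle. Also $0$ is not an exceptional value, so no end has limit normal opposite to that of $p$. Thus $g=\infty$ at all catenoidal ends. There are at least two of them, because the residues of $\Phi$ add up to zero.
\end{proof}

For planar ends we need an estimate for univalent functions. Below, $dA$ is Lebesgue measure, and principal values are taken by removing small round discs centred at the poles.

\begin{lemma}\label{univalent}
Let $s$ map a domain $\Omega\subset\C$ conformally onto the unit disc $\D$, with $s(0)=s''(0)=0$. Then
\[
\Bigl|\frac1\pi\pv\int_\Omega\Bigl(\frac{s'}{s}\Bigr)^2dA\Bigr|\le1+2\log2 .
\]
\end{lemma}

\begin{proof}
We may assume $s'(0)=1$, so that the inverse map is $w=s+a_3s^3+\cdots$. For a normalized univalent function on $\D$ one has $|a_3-a_2^2|\le1$, and $|a_2+1/c|\le2$ for each omitted value $c$ (see \cite[Chapter 2]{D}). Here $a_2=0$, so $|a_3|\le1$ and $\Omega$ contains the disc $|w|<1/2$.

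Fix $r<1/2$ and write $s=we^{h(w)}$ on that disc, where $h=-a_3w^2+\cdots$. Then $(s'/s)^2=w^{-2}-4a_3+O(w)$, and so
\[
\frac1\pi\pv\int_{|w|<r}\Bigl(\frac{s'}s\Bigr)^2dA=-4a_3r^2 .
\]
For the rest of $\Omega$, Stokes' theorem in the $s$-disc gives
\[
\int_{\Omega\cap\{|w|>r\}}\Bigl|\frac{s'}s\Bigr|^2dA
=-\oint_{|w|=r}\log|s|\;d\arg s
=2\pi\log\frac1r-\int_{|w|<r}|h'|^2dA .
\]
The quantity to be estimated is therefore at most $4r^2+2\log(1/r)$. Now let $r\to1/2$.
\end{proof}

\begin{proposition}\label{planar}
The ends cannot all be planar.
\end{proposition}

\begin{proof}
Suppose that all $m_j\ge2$. Then the $\xi_n$ have no residues, so they have meromorphic primitives $F_n$ on $\C$. Rescale the surface so that $\C/\Gamma$ has area $\pi$. Define vectors $T=(T_0,T_1,T_2)$ and $P=(P_0,P_1,P_2)$ by
\[
F_n(w+\gamma)-F_n(w)=T_n\gamma-P_n\bar\gamma\qquad(\gamma\in\Gamma).
\]

\medskip
{\em Step 1. Bilinear relations.}
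Let $\Pi$ be a period parallelogram with no end on its boundary, and let $w_j\in\Pi$ represent $p_j$. Suppose that two functions $U,V$, smooth near $\partial\Pi$, have additive periods $\alpha_1\gamma-\alpha_2\bar\gamma$ and $\alpha_3\gamma-\alpha_4\bar\gamma$. Pairing opposite sides of $\Pi$ gives
\begin{equation}\label{bilinear}
\frac1{2\pi i}\oint_{\partial\Pi}U\,dV=\alpha_1\alpha_4-\alpha_2\alpha_3 .
\end{equation}
At an end over $a$, we have from \eqref{fn}
\[
f_n=\frac{a^{n-1}m_j^2}{9\,(w-w_j)^2}+O(1).
\]
Apply \eqref{bilinear} with $V=F_n$ and with $U=w$, $\bar w$, $\overline{F_n}$ in turn. The residue theorem and Stokes' theorem give
\begin{gather}
P_n=\frac19\sum_jz(p_j)^{n-1}m_j^2,\qquad T_n=\frac1\pi\pv\int_\Pi f_n\,dA,\label{PT}\\
\frac1\pi\int_{\Pi_\varepsilon}|f_n|^2dA=|T_n|^2-|P_n|^2+\frac1{81\varepsilon^2}\sum_jm_j^4+O(\varepsilon^2),\label{norm}
\end{gather}
where $\Pi_\varepsilon$ is $\Pi$ with the discs $|w-w_j|<\varepsilon$ removed. By \eqref{PT} we have $P_1>0$ and $P_2=\overline{P_0}$. Since all three roots occur among the $z(p_j)$,
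\[
\Delta:=\langle P,P\rangle=P_1^2-|P_0|^2>0 .
\]
The divergent term in \eqref{norm} does not depend on $n$, so it cancels in the combination $|f_0|^2-2|f_1|^2+|f_2|^2$. We get
\begin{equation}\label{E}
0<E:=\frac1\pi\int_\Pi(1-|z|^2)^2|f_0|^2dA=|T_0|^2-2|T_1|^2+|T_2|^2+2\Delta .
\end{equation}

By (P), the vector $L(T\gamma-P\bar\gamma)$ is purely imaginary for $\gamma\in\Gamma$, and hence for all $\gamma\in\C$. By \eqref{L}, the number
$\langle T,T\rangle\gamma^2-2\langle T,P\rangle|\gamma|^2+\Delta\bar\gamma^2$
is then real and non-positive for all $\gamma\in\C$. This means that
\begin{equation}\label{period}
\langle T,T\rangle=\Delta,\qquad \langle T,P\rangle\in\R,\qquad\langle T,P\rangle\ge\Delta .
\end{equation}

\medskip
{\em Step 2. A sum over the fibres.}
Put $y=\xi_0/dz=z'/(z^3-1)^2$, and consider the rational function
\[
S(\zeta)=\sum_{z(p)=\zeta}y(p)^2 .
\]
Its poles lie at the cube roots of unity. Near an end over $a$ we have $y=O(|z-a|^{-1-1/m_j})$, so these poles have order at most $3$. Near a pole of $z$ we have $y=O(z^{-4})$. Therefore
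\[
S(\zeta)=\frac{\beta_0+\beta_1\zeta}{(\zeta^3-1)^3}
\]
for some constants $\beta_0,\beta_1$.

At an end over $a$, take $t$ with $z-a=t^{m_j}$ and write $\xi_0=(c_jt^{-2}+O(1))\,dt$. Only the ends with $m_j=2$ contribute to the coefficient of $(\zeta-a)^{-3}$ in $S$, and each contributes $c_j^2/2$. Thus
\[
\sum_{z(p_j)=a,\ m_j=2}c_j^2=\frac2{27}(\beta_0+\beta_1a).
\]
Let $n<n'$. Since $F_n\xi_n$ is exact,
\[
\Res_{w_j}F_n\xi_{n'}=\Res_{w_j}\bigl(z^{n'-n}-a^{n'-n}\bigr)F_n\xi_n .
\]
This equals $-(n'-n)a^{n+n'-1}c_j^2$ if $m_j=2$, and it is zero if $m_j\ge3$. Sum over the ends, and use \eqref{bilinear} with $U=F_n$ and $V=F_{n'}$. The result is
\begin{equation}\label{cup}
T_0P_1-P_0T_1=-\tfrac29\beta_0,\qquad
T_0P_2-P_0T_2=0,\qquad
T_1P_2-P_1T_2=-\tfrac29\beta_1 .
\end{equation}

\medskip
{\em Step 3. The case $P_0\ne0$.}
Put $Q=(P_1P_0,\ |P_0|^2,\ P_1P_2)/|P_0|$. Then $\langle P,Q\rangle=0$ and $\langle Q,Q\rangle=-\Delta$. The vectors $P$ and $Q$ span the plane $\{u:u_0P_2=P_0u_2\}$, which contains $T$ by \eqref{cup}. Write $T=\sigma_1P+\sigma_2Q$. By \eqref{period}, $\sigma_1$ is real, $\sigma_1\ge1$ and $\sigma_2^2=\sigma_1^2-1$. So $\sigma_2$ is real as well. Hence $T_1$ is real and $T_2=\overline{T_0}$. Now \eqref{E} reads $E=2\Delta-2\langle T,T\rangle=0$, a contradiction.

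\medskip
{\em Step 4. The case $P_0=0$.}
Put $\tau=\max(|T_0|,|T_2|)$. We shall bound $\tau$ from below and from above.

Here $\Delta=P_1^2$, and \eqref{period} says that $T_1\ge P_1$ and $T_0T_2=T_1^2-P_1^2\ge0$. So \eqref{E} and \eqref{cup} give
\begin{equation}\label{tau}
0<E=(|T_0|-|T_2|)^2\le\tau^2,\qquad \max(|\beta_0|,|\beta_1|)=\tfrac92P_1\tau .
\end{equation}
On the other hand, changing variables in \eqref{E}, we have
\[
E=\frac1\pi\int_\C(1-|\zeta|^2)^2\sum_{z(p)=\zeta}|y(p)|^2\,dA
\ge\frac1\pi\int_\C\frac{(1-|\zeta|^2)^2}{|\zeta^3-1|^3}\,|\beta_0+\beta_1\zeta|\,dA .
\]
Average the last integrand over the rotations $\zeta\mapsto a\zeta$, and use
\[
\frac13\sum_a|\beta_0+\beta_1a\zeta|\ge\max(|\beta_0|,|\beta_1\zeta|).
\]
This gives $E\ge I\max(|\beta_0|,|\beta_1|)$, where
\[
I=\frac1\pi\int_\C\frac{(1-|\zeta|^2)^2}{|\zeta^3-1|^3}\,dA
=\frac1\pi\int_\C\frac{(1-|\zeta|^2)^2\,|\zeta|}{|\zeta^3-1|^3}\,dA
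=\frac1\pi\int_\D\frac{(1-|\zeta|^2)^2(1+|\zeta|)}{|1-\zeta^3|^3}\,dA .
\]
The three integrals agree by the substitution $\zeta\mapsto1/\zeta$. Parseval's formula for $(1-\zeta^3)^{-3/2}=1+\frac32\zeta^3+\cdots$ yields
\[
I\ge2\int_0^1(1-r^2)^2(1+r)\Bigl(1+\frac94r^6\Bigr)r\,dr
=\frac13+\frac{16}{105}+\frac3{80}+\frac4{143}>0.55 .
\]
Together with \eqref{tau}, this shows that
\begin{equation}\label{lower}
\tau\ge\tfrac92IP_1>2.47\,P_1 .
\end{equation}

For the upper bound, we use partial fractions to write
\[
f_n=\frac19\sum_aa^{n-1}q_a,\qquad q_a=\frac{3a^2z'^2}{(z-a)(z^3-1)} .
\]
The elliptic function $q_a$ has poles only at the ends over $a$. It is a linear combination of $f_0,f_1,f_2$, so it has no residues.

Let $U_a$ be the complement in $\PP^1$ of the shorter closed arc of the unit circle joining the other two roots. Let $\psi_a\colon U_a\to\D$ be a Riemann map with $\psi_a(a)=0$. Then
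\[
\Bigl(\frac{d\psi_a}{\psi_a}\Bigr)^2=\frac{3a^2\,d\zeta^2}{(\zeta-a)(\zeta^3-1)} .
\]
To see this, take a M\"obius coordinate $X$ which sends $a$ to $\infty$ and the arc to $[-1,1]$. Up to a rotation of $\D$ we have $X=(\psi_a+\psi_a^{-1})/2$, and both sides equal $dX^2/(X^2-1)$.

Over $U_a$ the map $z$ is branched only above $a$. So $z^{-1}(U_a)$ is a disjoint union of discs $\Omega_j$, one for each end over $a$, and these discs cover $\Mb$ up to a null set. Each carries a conformal map $s_j\colon\Omega_j\to\D$ with $\psi_a\circ z=s_j^{m_j}$, and each lifts injectively to the $w$-plane. On $\Omega_j$ we have $q_a=m_j^2(s_j'/s_j)^2$, and the vanishing of the residue means that $s_j''(w_j)=0$. Lemma \ref{univalent} and \eqref{PT} now give
\[
|T_n|\le\frac{1+2\log2}{9}\sum_jm_j^2=(1+2\log2)P_1<2.39\,P_1\qquad(n=0,1,2).
\]
This contradicts \eqref{lower}.
\end{proof}

\section{Toward Osserman's problem}

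The periods along the handles cannot be left out of any proof that $D_g\le2$. For example, on the cubic $v^3=t^3-1$ take $g=t$ and $\omega=dt/v^4$, and remove the three points where $v=0$ (compare \cite{Fa}). This data satisfies (R) and is complete, with every $\mu_j$ equal to $2$. All residues vanish because of the symmetry $v\mapsto e^{2\pi i/3}v$, so the period condition holds around each end. Yet $g$ omits three values.

By Proposition \ref{residue}, an algebraic minimal surface with $D_g=3$ would have a component $\phi_i$ which is not of logarithmic type. Its flux would be non-zero, and no similar surface would have data defined over $\Qb$. In genus one only the configuration of Theorem \ref{torus} is left. We have not been able to exclude it, since the integral \eqref{E} diverges at a catenoidal end. For $G\ge2$ the problem remains open when $\Phi$ is not of logarithmic type.

Finally, let $\kappa$ be the supremum of $\nu_g$ over all algebraic minimal surfaces. Theorem \ref{example} and \eqref{KKM} give $8/3\le\kappa\le4$. Whether $\kappa<3$, as conjectured in \cite{KKM}, is still unknown.

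\begin{thebibliography}{KKM}

\bibitem[B]{B} H.~W.~Braden, {\em Spectral curves are transcendental}, arXiv:1812.11093.

\bibitem[CM]{CM} C.-Y.~Chang and Y.~Mishiba, {\em On a conjecture of Furusho over function fields}, arXiv:1710.10849.

\bibitem[D]{D} P.~L.~Duren, {\em Univalent Functions}, Springer, 1983.

\bibitem[Fa]{Fa} Y.~Fang, {\em On the Gauss map of complete minimal surfaces with finite total curvature}, Indiana Univ. Math. J. {\bf 42} (1993), 1389--1411.

\bibitem[F1]{F1} H.~Fujimoto, {\em On the number of exceptional values of the Gauss maps of minimal surfaces}, J. Math. Soc. Japan {\bf 40} (1988), 235--247.

\bibitem[F2]{F2} H.~Fujimoto, {\em On the Gauss curvature of minimal surfaces}, J. Math. Soc. Japan {\bf 44} (1992), 427--439.

\bibitem[G]{G} F.~Gackstatter, {\em \"Uber abelsche Minimalfl\"achen}, Math. Nachr. {\bf 74} (1976), 157--165.

\bibitem[HW]{HW} A.~Huber and G.~W\"ustholz, {\em Transcendence and Linear Relations of $1$-Periods}, Cambridge Univ. Press, 2022; arXiv:1805.10104.

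\bibitem[JM]{JM} L.~P.~Jorge and F.~Mercuri, {\em The Gauss map of a complete minimal surface with finite total curvature}, arXiv:1607.07492.

\bibitem[Ka]{Ka} Y.~Kawakami, {\em On the totally ramified value number of the Gauss map of minimal surfaces}, Proc. Japan Acad. Ser. A {\bf 82} (2006), 1--3.

\bibitem[KKM]{KKM} Y.~Kawakami, R.~Kobayashi and R.~Miyaoka, {\em The Gauss map of pseudo-algebraic minimal surfaces}, Forum Math. {\bf 20} (2008), 1055--1069; arXiv:math/0511543.

\bibitem[KW]{KW} Y.~Kawakami and M.~Watanabe, {\em The Gauss images of complete minimal surfaces of genus zero of finite total curvature}, arXiv:2309.06846.

\bibitem[Ko]{Ko} B.~K\"ock, {\em Belyi's theorem revisited}, Beitr\"age Algebra Geom. {\bf 45} (2004), 253--265.

\bibitem[Ma]{Ma} J.~Matsumoto, {\em Complete minimal surfaces of finite total curvature on punctured spheres with totally ramified value number greater than $2$}, arXiv:2602.07551.

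\bibitem[MS]{MS} R.~Miyaoka and K.~Sato, {\em On complete minimal surfaces whose Gauss map misses two directions}, Arch. Math. {\bf 63} (1994), 565--576.

\bibitem[O1]{O1} R.~Osserman, {\em Global properties of minimal surfaces in $E^3$ and $E^n$}, Ann. of Math. {\bf 80} (1964), 340--364.

\bibitem[O2]{O2} R.~Osserman, {\em A Survey of Minimal Surfaces}, second edition, Dover, 1986.

\bibitem[Sc]{Sc} A.~J.~Scholl, {\em Fourier coefficients of Eisenstein series on non-congruence subgroups}, Math. Proc. Cambridge Philos. Soc. {\bf 99} (1986), 11--17.

\bibitem[Se]{Se} J.-P.~Serre, {\em Algebraic Groups and Class Fields}, Springer, 1988.

\bibitem[WX]{WX} A.~Weitsman and F.~Xavier, {\em Some function theoretic properties of the Gauss map for hyperbolic complete minimal surfaces}, Michigan Math. J. {\bf 34} (1987), 275--283.

\bibitem[W]{W} G.~W\"ustholz, {\em Algebraische Punkte auf analytischen Untergruppen algebraischer Gruppen}, Ann. of Math. {\bf 129} (1989), 501--517.

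\end{thebibliography}

\end{document}
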